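\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_n}

\begin{document}

\begin{center}
{\large\bf Canonical Condensation in Casimir Boxes: A Short Proof}
\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Pul\'e and Zagrebnov proved that the perfect Bose gas in Casimir boxes shows the
same type of generalized condensation in the canonical as in the grand-canonical
ensemble, and they found the limiting distributions of the canonical occupation
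numbers. We give a short, self-contained proof of their theorem in all three
regimes, fluctuations included. It rests on elementary finite-volume relations
and on one estimate for the one-particle partition function. The Kac distribution
is not needed.

\noindent{\bf AMS:} 82B10, 82B23, 60F05
\end{abstract}

\section{Introduction}

The way in which a perfect Bose gas condenses depends on the shape of its
container. If the edges of a rectangular box grow like different powers of the
volume (a \emph{Casimir box} \cite{Cas}), the condensate may sit in one state, be
shared by infinitely many, or be spread so thinly that no state is
macroscopically occupied. For the grand-canonical ensemble (GCE) these forms of
\emph{generalized} Bose--Einstein condensation (BEC) were established by van den
Berg, Lewis and Pul\'e \cite{BL,BLP}.

The canonical ensemble (CE) needs its own treatment, since above the critical
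density the two ensembles can disagree. Isotropic boxes were treated in
\cite{BP}, and the ground state of the borderline anisotropic box in \cite{BSP}.
The complete answer is due to Pul\'e and Zagrebnov \cite{PZ}: the type of BEC is
the same in both ensembles, while the occupation of the individual states and its
fluctuations may differ. Their proof takes the limiting Kac distributions from
\cite{BL} and the total condensate from the theory of the imperfect gas
\cite{BLS}. In the borderline case it constructs an auxiliary measure for each
level and inverts its limiting Laplace transform. We know of no other proof of
the whole theorem.

Our purpose is to show that all of this can be avoided. The distribution of every
occupation number is determined by that of the ground state, and the latter obeys
a sum rule which says that there are $n$ particles. Together with log-concavity
of the partition function $Z(n)$, the sum rule shows that $Z(n-1)/Z(n)$ almost
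solves the equation for the grand-canonical fugacity; see (\ref{sandwich}). This
settles the most elongated boxes in a few lines, and it also gives the total
condensate. The other two regimes are read off from one Riemann sum. Apart from
elementary analysis and probability, the only result we quote is the continuity
theorem for Laplace transforms.

The finite-volume ingredients are known. The tail formula in (\ref{tail}) is
equivalent to an identity in \cite{BP}, and the sum rule is Landsberg's recursion
\cite{Lan,CK}. Log-concavity was proved in \cite{LPZ} and \cite{Su2}, and is used
in \cite{PZ} as well. The representation (\ref{cond}) is Lemma 3.4 of Chatterjee
and Diaconis \cite{CD}, and our Lemma \ref{excited} and Section 3.3 adapt their
treatment of a fixed spectrum. For the most elongated boxes their method does not
apply, because the event on which they condition has vanishing probability. The
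separation of short from long cycles, which lies behind Lemma \ref{trace}, was
used by S\"ut\H{o} \cite{Su1} for cubes and by Beau \cite{Beau} for Casimir boxes
in the GCE. Recent work on the CE includes large deviations for a fixed spectrum
\cite{DL} and the limit law of the macroscopic cycles \cite{Sun}. What we add is
the use of (\ref{sandwich}) in place of the equivalence of ensembles, and the
reduction of all three regimes to the same estimate.

Section 2 contains that estimate and the grand-canonical sums which follow from
it. Section 3 begins with the facts about the CE that hold in every geometry, and
then takes the three regimes in turn. Theorems \ref{total}--\ref{typeI} together
make up the theorem of \cite{PZ}. A few formulas in the arXiv version of
\cite{PZ} need small corrections, which we point out as they arise. Section 4
has some closing comments. We first fix the notation.

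The box has volume $V\geq1$ and edges $L_i=V^{\alpha_i}$, where
\[
\alpha_1\geq\alpha_2\geq\alpha_3>0,\qquad \alpha_1+\alpha_2+\alpha_3=1 .
\]
We write $L:=L_1$ and fix the inverse temperature $\beta$. The Dirichlet
eigenvalues of $-\Delta/2$ are $\frac{\pi^2}{2}\sum_i k_i^2/L_i^2$, with
$\bk\in\NN^3$ and $\NN=\{1,2,\dots\}$. The ground state is $\one=(1,1,1)$, and
the height $\eta_\bk$ of the level $\bk$ above it is given by
\[
\beta\eta_\bk=\sum_{i=1}^3\frac{\omega_{k_i}}{L_i^2},\qquad
\omega_m:=\frac{\beta\pi^2}{2}(m^2-1).
\]
Put $x_\bk:=e^{-\beta\eta_\bk}$. The one-particle partition function factorizes:
\begin{equation}\label{theta}
\theta_V(s):=\sum_\bk x_\bk^{\,s}=\prod_{i=1}^3\vartheta(s/L_i^2),\qquad
\vartheta(t):=\sum_{m\geq1}e^{-\omega_mt}.
\end{equation}
The critical density is
\[
\rho_c:=\sum_{j\geq1}I(j)^3,\qquad
I(t):=\int_0^\infty e^{-\beta\pi^2y^2t/2}\,dy=(2\pi\beta t)^{-1/2}.
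\]

In the CE a family of occupation numbers $(N_\bk)$ with $\sum_\bk N_\bk=n$ has
probability $Z(n)^{-1}\prod_\bk x_\bk^{N_\bk}$. Here $Z(0)=1$, and we set
$Z(n)=0$ for $n<0$. We write $\PP_n$ and $\av{\,\cdot\,}$ for the canonical
probability and expectation. Limits are taken along an \emph{arbitrary} sequence
with $V\to\infty$ and $n/V\to\rho$, and $\rho_0:=\rho-\rho_c$. A state is
macroscopically occupied if its mean occupation number divided by $V$ has a
positive limit. Generalized BEC is of type I, II or III according as the number
of such states is finite and non-zero, infinite, or zero \cite{BL,BLP}.

\medskip\noindent{\bf Remark 1.1}\ \ We use Riemann sums in the following form.
Let $h\to0$ as $V\to\infty$, and let $f_V$ converge to a continuous $f$, locally
uniformly on $(0,\infty)$. If $|f_V(t)|\leq Ct^{-1/2}e^{-ct}$ with $C,c>0$
independent of $V$, then by dominated convergence
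\begin{equation}\label{riemann}
h\sum_{j\geq1}f_V(jh)=\int_0^\infty f_V\big(h\lceil t/h\rceil\big)\,dt
\longrightarrow\int_0^\infty f(t)\,dt .
\end{equation}

\noindent{\bf Remark 1.2}\ \ The continuity theorem \cite[XIII.1]{Fel} says the
following. If the Laplace transforms of positive measures $F_V$ on $[0,\infty)$
converge at every $s>0$ to the (finite) transform of a measure $F$, then the
distribution functions converge at every continuity point of that of $F$.

\section{The Perfect Bose Gas in the Grand-Canonical Ensemble}

In the GCE with fugacity $z\in(0,1)$ the $N_\bk$ are independent, and
$N_\bk\geq j$ has probability $(zx_\bk)^j$. The mean number of particles is
therefore $\sum_{j\geq1}\theta_V(j)z^j$. Our basic estimate says that in sums of
this kind only the bulk and the longest edge matter.

\begin{lemma}\label{trace}
We have $|\vartheta-I|\leq1$, and hence $\theta_V(s)/V\to I(s)^3$ for all $s>0$.
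Moreover,
\begin{equation}\label{l1}
\sum_{j\geq1}\big|\theta_V(j)-VI(j)^3-\vartheta(j/L^2)\big|=o(V).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi:=\vartheta-1$. Since $(m-1)^2\leq m^2-1\leq m^2$, comparison with
the integral defining $I$ gives $I-2\leq\varphi\leq I$. This proves the first
assertion, because $I(s/L_i^2)=L_iI(s)$. Also $\varphi(t)=O(e^{-\omega_2t})$ as
$t\to\infty$, so $\varphi(t)\leq C_pt^{-p}$ on $(0,\infty)$ for each $p\geq1/2$.

Put $\varphi_i:=\varphi(j/L_i^2)$, so that $\varphi_3\leq\varphi_2\leq\varphi_1$,
and let $\delta:=\alpha_3/2$. Multiplying out (\ref{theta}), we find
\[
0\leq\theta_V(j)-\varphi_1\varphi_2\varphi_3-(1+\varphi_1)
\leq2\varphi_2+3\varphi_1\varphi_2\leq CL_1L_2^{1+2\delta}j^{-1-\delta}.
\]
Here we took $p=1+\delta$ in the term $\varphi_2$, and $p=1/2$ and $p=1/2+\delta$
in the two factors of $\varphi_1\varphi_2$. As $L_2^{2\delta}=o(L_3)$, the sum
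over $j$ of the right-hand side is $o(V)$. Finally,
$\varphi_1\varphi_2\varphi_3/V$ is at most $I(j)^3$ and tends to $I(j)^3$, so
$\sum_j|\varphi_1\varphi_2\varphi_3/V-I(j)^3|\to0$ by dominated convergence.
\end{proof}

The occupation of the lowest levels will be of order $S:=\min\{V,V^2/L^2\}$. Let
$\sigma_\bk:=\lim\beta\eta_\bk S$ be the height of a level on this scale. Then
$\sigma_\one=0$. Since $S/L_2^2\geq L_3$, we have $\sigma_\bk=\infty$ unless
$k_2=k_3=1$. The table gives the remaining values, and defines a function $w$ and
its Laplace transform $D(u):=\int_0^\infty w(t)e^{-ut}dt$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & S & \sigma_{(m,1,1)},\ m\geq2 & w(t) & D(u)\\ \hline
\alpha_1<1/2 & V & \infty & 1 & 1/u\\
\alpha_1=1/2 & V & \omega_m & \vartheta(t) & \sum_{m\geq1}(\omega_m+u)^{-1}\\
\alpha_1>1/2 & V^{2(1-\alpha_1)} & 0 & I(t) & (2\beta u)^{-1/2}
\end{array}
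\]
In each case $D$ decreases continuously and strictly from $\infty$ to $0$. For
$\rho>\rho_c$ we denote by $u_0$ the root of $D(u)=\rho_0$.

\begin{lemma}\label{density}
If $u>0$ and $J/S\to\infty$, where $J=\infty$ is allowed, then
\[
\frac1V\sum_{1\leq j\leq J}\theta_V(j)\,e^{-uj/S}\longrightarrow\rho_c+D(u).
\]
\end{lemma}

\begin{proof}
By (\ref{l1}) we may replace $\theta_V(j)$ by $VI(j)^3+\vartheta(j/L^2)$. The
first term contributes $\rho_c$ in the limit, as $S,J\to\infty$. The second gives
$S^{-1}\sum_{j\leq J}w_V(j/S)e^{-uj/S}$, with $w_V(t):=(S/V)\vartheta(tS/L^2)$.
For $\alpha_1\leq1/2$ we have $w_V(t)=\vartheta(tV/L^2)$, and for $\alpha_1>1/2$
we have $|w_V-I|\leq S/V\to0$. So in all cases $w_V\leq1+I$ and $w_V\to w$
locally uniformly, and (\ref{riemann}) applies.
\end{proof}

This already gives the grand-canonical result, which we need only for comparison.

\begin{proposition}[van den Berg and Lewis \cite{BL}]\label{GC}
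In the GCE with mean density $\rho>\rho_c$, the law and the mean of $N_\bk/S$
converge to those of an exponential variable with mean $1/(u_0+\sigma_\bk)$,
understood to be $0$ if $\sigma_\bk=\infty$. So the macroscopically occupied
states are the ground state if $\alpha_1<1/2$ (type I), all states $(m,1,1)$ if
$\alpha_1=1/2$ (type II), and none if $\alpha_1>1/2$ (type III).
\end{proposition}

\begin{proof}
The mean density increases with $z$, so Lemma \ref{density} forces
$z^S\to e^{-u_0}$. Hence the parameter of the geometric variable $N_\bk$
satisfies $(zx_\bk)^S\to e^{-u_0-\sigma_\bk}$.
\end{proof}

We also need the number of excited particles at $z=1$. Let $G_\bk$,
$\bk\neq\one$, be independent, with $\PP(G_\bk\geq j)=x_\bk^{\,j}$ for
$j=0,1,\dots$, and put
\[
M:=\sum_{\bk\neq\one}G_\bk,\qquad Y:=\frac{\EE M-M}{L^2}.
\]
Let $d$ be the number of indices $i$ with $\alpha_i=\alpha_1$. For $\bm\in\NN^d$
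write $\omega_\bm:=\omega_{m_1}+\dots+\omega_{m_d}$.

\begin{lemma}\label{excited}
We have $\EE M=\rho_cV+L^2\sum_{m\geq2}\omega_m^{-1}+o(V+L^2)$, and for
$\lambda>-\omega_2$
\begin{equation}\label{g}
\ln\EE e^{\lambda Y}\longrightarrow g(\lambda):=
\sum_{\bm\in\NN^d\setminus\{(1,\dots,1)\}}
\left[\frac{\lambda}{\omega_\bm}-\ln\Big(1+\frac{\lambda}{\omega_\bm}\Big)\right]
<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $\EE M=\sum_j(\theta_V(j)-1)$, the first claim follows from (\ref{l1}) and
from (\ref{riemann}) with $h=L^{-2}$ and $f_V=\vartheta-1$.

Next, $\ln\EE e^{-sG_\bk}=\ln(1-x_\bk)-\ln(1-x_\bk e^{-s})
=\sum_jx_\bk^{\,j}(e^{-sj}-1)/j$ for $s>-\omega_2/L^2$. Taking $s=\lambda/L^2$
and summing over $\bk\neq\one$, we get
\[
\ln\EE e^{\lambda Y}=\frac1{L^2}\sum_{j\geq1}f_V(j/L^2),\qquad
f_V(t):=\big(\theta_V(tL^2)-1\big)\,\frac{e^{-\lambda t}-1+\lambda t}{t}.
\]
By (\ref{theta}), $\theta_V(tL^2)$ lies between $1$ and $\vartheta(t)^3$ and
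tends to $\vartheta(t)^d$ locally uniformly. Now $\vartheta^3-1$ is $O(t^{-3/2})$
at $0$ and $O(e^{-\omega_2t})$ at $\infty$, while the fraction lies between $0$
and $\lambda^2t\max\{1,e^{-\lambda t}\}$. So (\ref{riemann}) applies, and the
limit is
\[
\int_0^\infty\big(\vartheta(t)^d-1\big)\,\frac{e^{-\lambda t}-1+\lambda t}{t}\,dt .
\]
Expanding $\vartheta^d=\sum_\bm e^{-\omega_\bm t}$ and integrating the
non-negative terms one by one gives (\ref{g}).
\end{proof}

\section{Condensation and Fluctuations in the Canonical Ensemble}

We begin with a lemma that holds in finite volume for any one-particle spectrum.
Put
\[
p_n(j):=\frac{Z(n-j)}{Z(n)},\qquad z_n:=p_n(1).
\]

\begin{lemma}\label{finite}
Let $n,j,J\geq0$ be integers. Then
\begin{equation}\label{tail}
\PP_n(N_\bk\geq j)=x_\bk^{\,j}\,p_n(j),\qquad
n=\sum_{i\geq1}\theta_V(i)\,p_n(i),
\end{equation}
and
\begin{equation}\label{cond}
p_n(j)=\frac{\PP(M\leq n-j)}{\PP(M\leq n)} .
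\end{equation}
The sequence $z_n\in[0,1]$ is non-decreasing in $n$, and
\begin{equation}\label{sandwich}
\sum_{i=1}^J\theta_V(i)\,z_n^{\,i}-J\ \leq\ n\ \leq\
\sum_{i=1}^\infty\theta_V(i)\,z_n^{\,i}.
\end{equation}
\end{lemma}

\begin{proof}
Removing $j$ particles from the level $\bk$ maps the $n$-particle configurations
with $N_\bk\geq j$ bijectively onto the $(n-j)$-particle configurations, and
divides their weights by $x_\bk^{\,j}$. This proves the first identity in
(\ref{tail}). The second follows on summing over $j\geq1$ and $\bk$.

A configuration is determined by its excited occupation numbers, whose sum can be
anything up to $n$. As $x_\one=1$, this gives
$\PP(M\leq n)=Z(n)\prod_{\bk\neq\one}(1-x_\bk)$, and hence (\ref{cond}).

For the monotonicity we add the levels one at a time. The ground state alone has
partition function $1$ for all $n\geq0$. Suppose that $a$ is a partition function
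with $a(n-1)/a(n)$ non-decreasing. Adding a level of weight $x$ produces
$b(n)=a(n)+xb(n-1)=\sum_{i=0}^nx^ia(n-i)$, and
\begin{align*}
b(n)^2-b(n-1)b(n+1)&=a(n)b(n)-a(n+1)b(n-1)\\
&=\sum_{i=0}^nx^i\big[a(n)a(n-i)-a(n+1)a(n-i-1)\big]\geq0 .
\end{align*}
The property persists in the limit of infinitely many levels, so $z_n$ is
non-decreasing. It is at most $1$ by (\ref{cond}).

Finally, $p_n(j)=z_nz_{n-1}\cdots z_{n-j+1}$ for $j\leq n$, and $p_n(j)=0$ for
$j>n$. So $p_n(j)$ is non-decreasing in $n$, and
\begin{equation}\label{geom}
p_n(j)\leq z_n^{\,j}\leq p_{n'}(j)\qquad\text{whenever }n'\geq n+j .
\end{equation}
Inserting these bounds into the sum rule (\ref{tail}), for $n$ and for $n+J$
particles respectively, gives (\ref{sandwich}).
\end{proof}

Summing the first identity in (\ref{tail}) over $j$ also gives
\begin{equation}\label{mean}
\av{N_\bk}=\sum_{j\geq1}x_\bk^{\,j}\,p_n(j)
\leq\min\Big\{\av{N_\one},\ \frac1{\beta\eta_\bk}\Big\}.
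\end{equation}

\begin{theorem}\label{total}
For $\rho\geq\rho_c$,
\[
\lim_{\varepsilon\downarrow0}\lim_{V\to\infty}
\frac1V\sum_{\eta_\bk<\varepsilon}\av{N_\bk}=\rho-\rho_c .
\]
For $\rho<\rho_c$ the left-hand side, with an upper limit in $V$, is zero. So
there is no BEC of any type for $\rho\leq\rho_c$.
\end{theorem}

\begin{proof}
Let $\rho\geq\rho_c$. If $z_n\leq z<1$ along a subsequence, then
(\ref{sandwich}) and $\theta_V(j)\leq\theta_V(1)=O(V)$ give
$\rho\leq\sum_jI(j)^3z^j<\rho_c$, which is false. So $z_n\to1$. The same holds
for $z_{n-1},z_{n-2},\dots$, and therefore
\begin{equation}\label{short}
p_n(j)\to1\quad\text{for each fixed }j .
\end{equation}
The measure $V^{-1}\sum_\bk\delta_{\eta_\bk}$ has Laplace transform
$\theta_V(s)/V$ at $\beta s$. This tends to $I(s)^3$, the transform of
$F(d\eta):=\eta^{1/2}d\eta/(\sqrt2\pi^2)$. By the continuity theorem,
$V^{-1}\sum_{\eta_\bk\geq\varepsilon}x_\bk^{\,j}$ tends to
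$\int_\varepsilon^\infty e^{-j\beta\eta}F(d\eta)$. It is also bounded by
$e^{-\beta\varepsilon(j-1)}\theta_V(1)/V$. So (\ref{mean}), (\ref{short}) and
dominated convergence give
\[
\frac1V\sum_{\eta_\bk\geq\varepsilon}\av{N_\bk}\longrightarrow
\sum_{j\geq1}\int_\varepsilon^\infty e^{-j\beta\eta}F(d\eta).
\]
The right-hand side increases to $\rho_c$ as $\varepsilon\downarrow0$, which
proves the first claim. The second follows from the case $\rho=\rho_c$, since
$\av{N_\bk}$ is non-decreasing in $n$.
\end{proof}

\noindent{\bf Remark:}\ \ The only property of the container used here is
$\theta_V(s)/V\to I(s)^3$, so the theorem is not restricted to rectangular boxes.

\subsection{Case $\alpha_1>1/2$}

Here $S=o(V)$, so the error $J$ in (\ref{sandwich}) can be made negligible.

\begin{theorem}\label{typeIII}
Let $\alpha_1>1/2$ and $\rho>\rho_c$, and recall that $S=V^{2(1-\alpha_1)}$. For
$\bk=(m,1,1)$ and $\lambda>0$,
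\[
\av{e^{-\lambda N_\bk/S}}\longrightarrow\frac{1}{1+2\beta\rho_0^2\lambda},
\qquad \av{N_\bk/S}\longrightarrow2\beta\rho_0^2 .
\]
For all other $\bk$ these limits are $1$ and $0$. The BEC is of type III.
\end{theorem}

\begin{proof}
Take $J=\lceil\sqrt{SV}\rceil$, so that $J/S\to\infty$ and $J/V\to0$, and let
$u>0$. If $z_n\leq e^{-u/S}$ along a subsequence, the second inequality in
(\ref{sandwich}) and Lemma \ref{density} give $\rho_0\leq D(u)$, that is,
$u\leq u_0$. If $z_n\geq e^{-u/S}$ along a subsequence, the first inequality
gives $u\geq u_0$ in the same way. Hence
\[
z_n^{\,S}\to e^{-u_0},\qquad u_0=\frac1{2\beta\rho_0^2}.
\]
Fix $t>0$ and let $j=\lceil tS\rceil$. Since $(n-j)/V\to\rho$, we also have
$z_{n-j}^{\,S}\to e^{-u_0}$. By (\ref{geom}),
$z_{n-j}^{\,j}\leq p_n(j)\leq z_n^{\,j}$, and so
\[
\PP_n(N_\bk\geq tS)=x_\bk^{\,j}\,p_n(j)\longrightarrow e^{-(\sigma_\bk+u_0)t}.
\]
For large $V$ the left-hand side is at most $z_n^{tS}\leq e^{-u_0t/2}$ for all
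$t$. So the Laplace transform and all moments converge. The stated values follow
because $\sigma_\bk=0$ for $\bk=(m,1,1)$ and $\sigma_\bk=\infty$ otherwise.
Finally, $\max_\bk\av{N_\bk}=\av{N_\one}=O(S)=o(V)$.
\end{proof}

\noindent{\bf Remark:}\ \ This is Theorem 3.4 of \cite{PZ} with its corollaries.
There the constant is printed without the factor $\beta$, the mean carries a
stray $\lambda$, and the Laplace transform for the other levels is printed as $0$
instead of $1$.

\subsection{Case $\alpha_1=1/2$}

Now $S=L^2=V$ and $d=1$. Define
\[
\Phi(x):=\sum_{m\geq1}(-1)^{m-1}m^2e^{-\omega_mx}\quad(x>0),\qquad
\Phi(x):=0\quad(x\leq0).
\]
The same theta series occurs in the Kac density of \cite{BL}.

\begin{theorem}\label{typeII}
Let $\alpha_1=1/2$ and $\rho>\rho_c$. The function $\Phi$ is continuous on
$\mathbb{R}$ and positive on $(0,\infty)$. With
$q(t):=\Phi(\rho_0-t)/\Phi(\rho_0)$ we have, for $\bk=(m,1,1)$ and all real
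$\lambda$,
\begin{align}
\av{e^{-\lambda N_\bk/V}}&\longrightarrow
1-\lambda\int_0^{\rho_0}e^{-(\lambda+\omega_m)t}q(t)\,dt,\label{IIa}\\
\av{N_\bk/V}&\longrightarrow\int_0^{\rho_0}e^{-\omega_mt}q(t)\,dt>0 .\label{IIb}
\end{align}
For all other $\bk$ these limits are $1$ and $0$. The BEC is of type II.
\end{theorem}

\begin{proof}
By Lemma \ref{excited}, for $\lambda>0$,
\[
\EE e^{-\lambda M/V}=e^{-\lambda\EE M/V}\,\EE e^{\lambda Y}\longrightarrow
e^{-\lambda\rho_c}\prod_{m\geq2}\frac{\omega_m}{\omega_m+\lambda}.
\]
So $M/V$ converges in law to $\rho_c+W$, where $W=\sum_{m\geq2}X_m$ and the $X_m$
are independent exponential variables with the summable means $1/\omega_m$.

Let $W_K=X_2+\dots+X_K$. The law of $W$ has no atoms, since that of $X_2$ has
none. For $x>0$ we have
$\PP(W\leq x)\geq\PP(W_K\leq x/2)\,\PP(W-W_K\leq x/2)$, which is positive for
large $K$. Partial fractions in $\prod_{m=2}^K\omega_m/(\omega_m+\lambda)$ give
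\begin{align*}
\PP(W_K\leq x)&=1-\sum_{m=2}^Ke^{-\omega_mx}
\prod_{\substack{2\leq l\leq K\\ l\neq m}}\frac{l^2-1}{l^2-m^2}\\
&=\sum_{m=1}^K(-1)^{m-1}m^2e^{-\omega_mx}\prod_{i=1}^{m-1}\frac{K-i}{K+1+i},
\end{align*}
where we used
$\prod_{1\leq l\leq K,\,l\neq m}(l^2-m^2)=(-1)^{m-1}(K-m)!\,(K+m)!/(2m^2)$. The
product over $i$ lies in $[0,1]$ and tends to $1$ as $K\to\infty$. So $\Phi$ is
the distribution function of $W$, and it has the stated properties.

By (\ref{tail}) and (\ref{cond}), for $t>0$,
\[
\PP_n(N_\bk\geq tV)=x_\bk^{\lceil tV\rceil}\,
\frac{\PP(M\leq n-tV)}{\PP(M\leq n)}\longrightarrow e^{-\sigma_\bk t}q(t).
\]
As $N_\bk/V\leq n/V$ is bounded, all the limits follow on integrating in $t$.
\end{proof}

\noindent{\bf Remark:}\ \ In Theorems 3.5 and 3.6 of \cite{PZ} these limits are
written as quotients of series. They arise from (\ref{IIa}) and (\ref{IIb}) by
putting $K_m(\rho_0-t)/K_m(\rho_0)$ for $e^{-\omega_mt}q(t)$ and integrating term
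by term, where
\[
K_m(x)=\sum_{l\neq m}c_l\big(1-e^{-(\omega_l-\omega_m)x}\big),\qquad
c_l=\prod_{i\neq l,m}\frac{i^2-m^2}{i^2-l^2}.
\]
(In the statement of their Theorem 3.5, $e^{\lambda\rho_0}$ should read
$e^{-\lambda\rho_0}$.) Euler's product for the sine gives
$c_l=(-1)^{l-m+1}l^2/m^2$, so the series needs a summation rule. With the
convergence factor $e^{-\delta\omega_l}$ its sum is
$(-1)^{m-1}m^{-2}[e^{\omega_mx}\Phi(x+\delta)-\Phi(\delta)]$. As
$\delta\downarrow0$ this tends to a non-zero multiple of $e^{\omega_mx}\Phi(x)$,
uniformly on $[0,\rho_0]$. So the two forms agree.

\medskip
The sum rule also shows that in this regime the two ensembles always share out
the condensate differently.

\begin{corollary}\label{strict}
For $\alpha_1=1/2$ and every $\rho>\rho_c$, the limiting ground-state density
$\int_0^\infty q(t)\,dt$ in the CE is strictly smaller than its value $1/u_0$ in
the GCE.
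\end{corollary}

\begin{proof}
Divide the sum rule (\ref{tail}) by $V$. By (\ref{l1}), (\ref{short}) and
(\ref{riemann}) it becomes $\rho_0=\int_0^\infty\vartheta q\,dt$ in the limit.
Since $\rho_0=D(u_0)$, the function $r(t):=q(t)-e^{-u_0t}$ satisfies
$\int_0^\infty\vartheta r\,dt=0$. The geometric mean $p_n(j)^{1/j}$ of
$z_n,\dots,z_{n-j+1}$ is non-increasing in $j$, so $q(t)^{1/t}$ is non-increasing
in $t$; it vanishes for $t\geq\rho_0$. Hence there is a $t_0$ with $r\geq0$ on
$(0,t_0)$ and $r<0$ on $(t_0,\infty)$, and $t_0>0$ because
$\int\vartheta r\,dt=0$. As $\vartheta$ is strictly decreasing,
$\vartheta(t_0)\int r\,dt=\int(\vartheta(t_0)-\vartheta)\,r\,dt<0$.
\end{proof}

\subsection{Case $\alpha_1<1/2$}

Here $L^2=o(V)$, so $M/V$ is concentrated and the conditioning in (\ref{cond})
has no effect in the limit.

\begin{theorem}\label{typeI}
Let $\alpha_1<1/2$ and $\rho>\rho_c$. Then $N_\one/V\to\rho_0$ in probability and
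in mean, and $\max_{\bk\neq\one}\av{N_\bk/V}\to0$. The BEC is of type I.
Moreover, with $g$ as in (\ref{g}),
\[
\av{\exp\Big(\lambda\,\frac{N_\one-\av{N_\one}}{V^{2\alpha_1}}\Big)}
\longrightarrow e^{g(\lambda)}\qquad\text{for all }\lambda>-\omega_2 .
\]
\end{theorem}

\begin{proof}
For $\bk\neq\one$, (\ref{mean}) gives $\av{N_\bk}\leq L^2/\omega_2=o(V)$.

By (\ref{tail}) and (\ref{cond}), $N_\one$ has the law of $n-M$ conditioned on
$A:=\{M\leq n\}$. Lemma \ref{excited}, with small $\lambda$ of both signs, shows
that $\EE Y^2$ is bounded. It also gives $\EE M/V\to\rho_c$. So $M/V\to\rho_c$ in
probability, and $\PP(A)\to1$. Hence the bounded variable $N_\one/V$ tends to
$\rho_0$ in probability and in mean.

Next, $(N_\one-\av{N_\one})/L^2$ has the law of $Y-\EE(Y\mid A)$ conditioned on
$A$. Choose $p>1$ with $p\lambda>-\omega_2$. Then $Y$ is bounded in
$\mathrm{L}^2(\PP)$ and $e^{\lambda Y}$ in $\mathrm{L}^p(\PP)$. By H\"older's
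inequality their integrals over the complement of $A$ tend to zero. Since
$\EE Y=0$, we get $\EE(Y\mid A)\to0$ and
$\EE(e^{\lambda Y}\mid A)\to e^{g(\lambda)}$.
\end{proof}

\noindent{\bf Remark:}\ \ Let $g_i$ be the sum in (\ref{g}) taken over
$\bm\in\{2,3,\dots\}^i$. Sorting the terms of $g$ by the number of entries of
$\bm$ that exceed $1$ gives
\[
g=g_1,\qquad g=2g_1+g_2,\qquad g=3g_1+3g_2+g_3
\]
for $d=1,2,3$ respectively. These are the three cases in Theorem 3.8 of
\cite{PZ}. The levels in the definition of $g_i$ are printed there with
$(m-1)^2$; the Dirichlet spectrum gives $m^2-1$.

\section{Conclusion}

(a) The three regimes are separated by the size of $S$. By (\ref{tail}), the
ratio $z_{n-j}$ is the probability that the ground state holds a further
particle, given that it holds at least $j$. If $S=o(V)$, taking $O(S)$ particles
away does not change the density. The ratio then acts as a fixed fugacity, and
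the occupation numbers have the exponential laws of the GCE. If $S=V$, the same
levels are macroscopically occupied in both ensembles, because in both the tail
of $N_\bk$ is that of $N_\one$ multiplied by $x_\bk^{\,j}$. But the limit laws of
these levels are exponential in the GCE and supported in $[0,\rho_0]$ in the CE,
so the fluctuations differ. For $\alpha_1=1/2$ the mean densities differ too, by
Corollary \ref{strict}.

\medskip\noindent
(b) Theorem 3.3 of \cite{PZ} states, under hypotheses which involve the Kac
distribution, that a level which is not macroscopically occupied in the GCE is
not so in the CE either. We did not need this, but it follows from Lemma
\ref{finite} without those hypotheses. Let $z=e^{-v}$ be the fugacity at which
the mean number of particles is $n\geq1$. Then
$\sum_j\theta_V(j)(p_n(j)-z^j)=0$. As in Corollary \ref{strict}, the differences
$p_n(j)-z^j$ are first non-negative and then negative, while $\theta_V$
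decreases. Hence $\av{N_\one}\leq\sum_{j\geq1}z^j\leq1/v$. By (\ref{mean}) and
the inequality $2/y\leq\coth(y/2)$,
\[
\av{N_\bk}\leq\min\Big\{\frac1v,\frac1{\beta\eta_\bk}\Big\}
\leq\frac{2}{v+\beta\eta_\bk}\leq\frac{2}{e^{v+\beta\eta_\bk}-1}+1 .
\]
So for any spectrum the canonical mean is at most twice the grand-canonical mean
plus one. Related comparisons are given in \cite[Appendix A]{DSY}.

\end{document}
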